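\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\CM}{\overline{\mathcal M}}
\newcommand{\cx}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dbar}{\overline\partial}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title{\bf Family Gromov-Witten Invariants without Gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lee's theorem that the family Gromov-Witten invariants of a K\"ahler surface are well-defined and deformation invariant. The virtual class is constructed directly, with no gluing theorem and no finite-dimensional reduction.
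\end{abstract}

On a compact K\"ahler surface $(X,\omega,J)$ with $p_g\ge1$, most holomorphic curves disappear when $J$ is perturbed, so the Gromov-Witten invariants do not see them. Lee \cite{L} recovered these curves by adding parameters to the holomorphic map equation. Let $\cH$ be the $2p_g$-dimensional space of real parts of holomorphic 2-forms. For $\alpha\in\cH$ define $K_\alpha$ by $\langle\xi,K_\alpha\zeta\rangle=\alpha(\xi,\zeta)$. A map $f:(\Sigma,j)\to X$ is {\em $(J,\alpha)$-holomorphic} if
\begin{equation}\label{lee}
\dbar_Jf=K_\alpha(\partial_Jf\circ j).
\end{equation}
Domains are connected and may be nodal, and genus means arithmetic genus. Let $\CM^{J,\cH}_{g,k}(X,A)$ be the space of pairs $(f,\alpha)$ in which $f$ is a stable $(J,\alpha)$-holomorphic map of genus $g$ and class $A$ with $k$ marked points. It has an evaluation map $ev$ to $X^k$ and a stabilization map $st$ to $\CM_{g,k}$ (a point if $2g+k<3$). We prove the main theorem of \cite{L}.

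\begin{theorem}[Lee]\label{main}
Fix $g$, $k$ and $A\in H_2(X,\mathbb Z)$. Let $C(J)$ be the supremum of $E(f)+\|\alpha\|_{L^2}$ over the $(J,\alpha)$-holomorphic maps of genus $g$ and class $A$, where $E$ is the energy.
\begin{enumerate}
\item[(a)] If $C(J)<\infty$, then $\CM^{J,\cH}_{g,k}(X,A)$ is compact and carries a virtual fundamental class in rational \v Cech homology, of degree $2c_1(A)+2(g-1)+2k+2p_g$, independent of all auxiliary choices. Hence the family GW invariants
\[
GW^{J,\cH}_{g,k}(X,A)(\beta;\sigma)=\big\langle st^*\beta\cup ev^*\sigma,\ [\CM^{J,\cH}_{g,k}(X,A)]^{\vir}\big\rangle
\]
are well-defined for $\beta\in H^*(\CM_{g,k};\Q)$ and $\sigma\in H^*(X^k;\Q)$.
\item[(b)] They are constant along any path of K\"ahler structures, continuous in the $C^\infty$ topology, on which $C(J_t)$ is bounded.
\item[(c)] If $A$ has type $(1,1)$, every map in the moduli space is $J$-holomorphic.
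\end{enumerate}
\end{theorem}

The difficulty lies in the virtual class. In \cite{L} it is supplied by family versions of results of Li and Tian \cite{LT}, whose proofs are not repeated there. Those results rest on finite-dimensional approximations, on gluing, and on a theory of Euler classes for generalized Fredholm orbifold bundles. The other general constructions \cite{FO,S,P}, including the recent ones by global Kuranishi charts \cite{AMS,HS}, also analyze the Cauchy-Riemann operator as a node is smoothed. The constructions that avoid this use semipositivity \cite{RT}, which is lost in families with several parameters, or Donaldson divisors \cite{CM,Ge,IP1}, which cause additional problems in dimension four and higher genus (see \cite{IP1}).

We never smooth a node. The proof has three steps. First, a stable map near the moduli space is given finitely many preferred parameterizations, by a least-squares fit to a fixed model. Second, these parameterizations are used to write down an inhomogeneous term that acts on {\em every} component of the domain, including ghosts and multiple covers. Generically the solutions with $d$ nodes then have codimension $2d$. Third, a set of codimension two does not affect top-degree cohomology, so we need not know how the strata fit together. The only inputs are the Deligne-Mumford theory of curves, Gromov compactness, Fredholm theory on a fixed surface, and basic sheaf cohomology.

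The ingredients have earlier sources. Inhomogeneous terms and the graph construction are due to Gromov \cite{Gr} and Ruan-Tian \cite{RT}. Multivalued perturbations come from \cite{FO,LT,LiuT}, and our bookkeeping with products of finite groups follows \cite{LiuT,MW}. Siebert \cite{S} worked with continuous stable maps and fixed their parameterizations by integrals rather than by transversals; our least-squares condition is a variant of his idea. The third step is the thin compactification argument of Ionel and Parker \cite{IP2}, which together with \cite{S} is the closest earlier work. Our contribution is to combine these so that gluing is not needed in any genus.

As in \cite{L} and \cite{LT}, the virtual class is the weighted zero set of a transverse multivalued perturbation of (\ref{lee}). We construct it from scratch and do not make a formal comparison with other formalisms; see Remark~\ref{compare}.

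\medskip

Section 1 contains the linear algebra behind (\ref{lee}). Section 2 constructs the preferred parameterizations. Section 3 proves compactness and transversality for the perturbed equation. Section 4 defines the virtual class and proves Theorem~\ref{main}.

\section{$(J,\alpha)$-holomorphic maps}

We first recast (\ref{lee}) as a family of ordinary holomorphic map equations. Parts (a) and (c) below are in \cite{L}; we include a short proof.

Since $\alpha(J\xi,J\zeta)=-\alpha(\xi,\zeta)$, both $K_\alpha$ and $Q=JK_\alpha$ are skew-adjoint and anticommute with $J$. So $1+Q$ is invertible, and
\[
J_\alpha=(1+Q)^{-1}J(1+Q)=(1+Q)^{-1}(1-Q)J
\]
is an almost complex structure. It is orthogonal, being the product of $J$ and a Cayley transform.

\begin{lemma}\label{linear}
\begin{enumerate}
\item[(a)] A map is $(J,\alpha)$-holomorphic if and only if it is $J_\alpha$-holomorphic.
\item[(b)] The closed form $\omega+\alpha$ tames $J_\alpha$.
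\item[(c)] A $(J,\alpha)$-holomorphic map of class $A$ has $\int|\dbar_Jf|^2=\alpha(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation (\ref{lee}) reads $\dbar_Jf+Q\,\partial_Jf=0$. Its left side is the $J$-antilinear part of $(1+Q)df$, which gives (a). Next, $J-K_\alpha=J(1+Q)=(1+Q)J_\alpha$ and $Q$ is skew, so
\[
(\omega+\alpha)(\xi,J_\alpha\xi)=\langle(J-K_\alpha)\xi,J_\alpha\xi\rangle=|J_\alpha\xi|^2=|\xi|^2 .
\]
This gives (b), and shows that $E(f)=(\omega+\alpha)(A)$ for $J_\alpha$-holomorphic $f$. Every map of class $A$ satisfies $E(f)=\omega(A)+\int|\dbar_Jf|^2$, and (c) follows.
\end{proof}

From now on we call an almost complex structure {\em tame} if some symplectic form tames it. The K\"ahler condition is not used again until the proof of Theorem~\ref{main}.

\section{Stable Maps and Frames}

Embed $X$ in a Euclidean space, and fix $\hbar>0$ such that any two maps into $X$ at uniform distance at most $2\hbar$ are homotopic.

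A {\em curve} is a connected nodal curve of genus $g$ with $k$ marked points. A component is {\em unstable} if its normalization has genus $h$ and $s$ special points with $2h-2+s\le0$. A {\em stable map} $u=(\Sigma,f)$ is a continuous map of class $A$ from a curve to $X$ that is nonzero in rational homology on each unstable component. For maps that are holomorphic for a tame structure this is the usual notion.

Add $n$ {\em extra points} to a curve to make it Deligne-Mumford stable, and let $\C\to B$ be its universal unfolding. We call any such family an {\em unfolding}. Both $\C$ and $B$ are complex manifolds, $\dim_\cx B=3g-3+k+n$, and the fibers with exactly $d$ nodes lie over a submanifold $B_d$ of complex codimension $d$. Maps $h_i$ on $\C_{b_i}$ {\em converge} to a continuous map $h$ on $\C_b$ if $b_i\to b$ and $h_i(z_i)\to h(z)$ whenever $z_i\to z$. We use the following standard facts about Deligne-Mumford stable pointed curves \cite{ACG,K,RS}.
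\begin{enumerate}
\item[(F1)] Let $\mathcal D\to S$ be a holomorphic family of such curves. Every isomorphism $\mathcal D_s\to\C_b$ extends to a unique germ of a morphism of families. If $s_i\to s$ and $b_i\to b$, every sequence of isomorphisms $\mathcal D_{s_i}\to\C_{b_i}$ has a subsequence induced by one such germ.
\item[(F2)] Every sequence of such curves of fixed type has a subsequence isomorphic to the fibers of an unfolding over a convergent sequence.
\item[(F3)] Forgetting marked points and stabilizing can be done in families. On a single curve it is a {\em contraction}: each fiber is a point or a tree of spheres, and such a tree has at most two points that are retained marked points or points of attachment to the rest of the curve.
\end{enumerate}
We also use Gromov compactness \cite{Gr,PW,IS} in the following form.
\begin{enumerate}
\item[(G)] Let $J_i\to J$ smoothly on some manifold. Let $h_i$ be stable $J_i$-holomorphic maps with fixed genus and number of marked points, bounded energy, and images in a compact set. After passing to a subsequence and adding extra points, the domains are fibers of an unfolding and the $h_i$ converge to a stable $J$-holomorphic map.
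\end{enumerate}

\begin{defn}
A {\em frame} of a curve $\Sigma$, or of a map $(\Sigma,f)$, in an unfolding $\C$ is an isomorphism $\psi$ from $\Sigma$ onto a fiber of $\C$ that respects the $k$ marked points.
\end{defn}

\begin{lemma}\label{move}
Let $\psi$ be a frame in $\C$ of a fiber $\C'_{b'}$ of an unfolding $\C'$. There is a holomorphic map $\Psi(z,y)\in\C$, defined for $z\in\C'$ near that fiber and $y\in\cx^n$ near $0$, such that $\Psi(\cdot,y)$ is a frame on each fiber and $\Psi(\cdot,0)$ extends $\psi$. If frames $\psi_i$ of fibers of $\C'$ converge to $\psi$, then $\psi_i=\Psi(\cdot,y_i)$ for large $i$, with $y_i\to0$.
\end{lemma}

\begin{proof}
Choose fiberwise coordinates centered at the preimages under $\psi$ of the $n$ extra points. Mark the points with coordinates $y$ and apply (F1).
\end{proof}

In particular, the frames of a fixed curve in $\C$ form a complex $n$-manifold. The next lemma shows that a change of frame cannot degenerate.

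\begin{lemma}\label{proper}
Let $F:\C\to X$ and $F':\C'\to X$ be continuous, and stable on $\C_b$ and $\C'_{b'}$ respectively. Let $\phi_i:\C_{b_i}\to\C'_{b'_i}$ be frames with $b_i\to b$, $b_i'\to b'$ and $|F'\phi_i-F|\le2\hbar$. Then a subsequence converges to a frame $\C_b\to\C'_{b'}$.
\end{lemma}

\begin{proof}
Mark the union of the two sets of extra points on $\C_{b_i}$. By (F2), a subsequence of these pointed curves converges in an unfolding to some $\hat\Sigma$. By (F3) and (F1), we may assume that their identifications with $\C_{b_i}$ and $\C'_{b_i'}$ converge to contractions $\pi:\hat\Sigma\to\C_b$ and $\pi':\hat\Sigma\to\C'_{b'}$. The maps $F\pi$ and $F'\pi'$ are $2\hbar$-close, hence homotopic.

Suppose that a tree $R$ is a fiber of $\pi$ and is not contracted by $\pi'$. Root $R$ at a point of attachment. Among its components not contracted by $\pi'$, let $S$ be one farthest from the root. All branches of $R$ beyond $S$ are contracted by $\pi'$. Apart from the root, $R$ has at most one point that is a point of attachment or one of the $k$ marked points. So $\pi'(S)$ has at most two special points, extra points being ignored, and is unstable. Then $F'\pi'$ is homologically nontrivial on $S$ while $F\pi$ is constant there, a contradiction.

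By symmetry $\pi$ and $\pi'$ have the same fibers. Hence $\pi'=\phi\pi$ for an isomorphism $\phi$, and $\phi_i\to\phi$.
\end{proof}

Let $\F(\C)$ be the set of stable maps whose domain is a fiber of $\C$. It is a separable metric space under the Hausdorff distance between graphs, which induces the convergence defined above. Let $\F$ be the set of isomorphism classes of stable maps, topologized as a quotient of the disjoint union of the $\F(\C)$. By Lemma~\ref{move} each map $\F(\C)\to\F$ is open, so $\F$ is second countable by (F2). Limits in $\F$ are unique: extend two limits to maps $F$ and $F'$ near their domains and apply Lemma~\ref{proper}. Thus $\F$ is Hausdorff. The maps $ev$ and $st$ are continuous on $\F$, the latter by (F3).

Locally over a stratum $B_d$ we can smoothly identify the normalized fibers with one surface $\tilde\Sigma$, keeping the preimages of the nodes fixed. The pairs $(b,f)\in\F(\C)$ with $b\in B_d$ and $f\in W^{1,4}(\tilde\Sigma,X)$ then form a Banach manifold, which we denote by $\F_d(\C)$.

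\medskip

We now single out finitely many frames. Let $u_0=(\Sigma_0,f_0)$ be a stable map that is holomorphic for a tame structure, and let $\Gamma$ be its finite automorphism group. Choose a $\Gamma$-invariant set of extra points, with unfolding $\C\to B$. By (F1), $\Gamma$ acts on $\C$, and we may take $B$ to be a small ball on which it acts unitarily. A nontrivial element moves a point of $\Sigma_0=\C_0$, hence of each nearby fiber, so $\Gamma$ acts freely on frames.

Extend $f_0$ to a smooth $\Gamma$-invariant map $F:\C\to X$. To do this, use $f_0(z,0)+f_0(0,w)-f_0(0,0)$ in coordinates at a node, patch and average in Euclidean space, and project to $X$, shrinking $B$ if necessary. The map $F$ is stable on every fiber. Indeed, $2h-2+s$ is additive under degeneration, so an unstable component of a fiber degenerates to a subcurve of $\Sigma_0$ containing an unstable component, and therefore has positive symplectic area.

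Let $\rho$ be the 2-form of a $\Gamma$-invariant Hermitian metric on $\C$. For a frame $\psi:\Sigma\to\C_b$ of $u=(\Sigma,f)$, put
\[
\|u,\psi\|=\max\big(|b|,\ \sup|f-F\psi|\big),\qquad
\Lambda(u,\psi)=|b|^2+\int_\Sigma|f-F\psi|^2\,\psi^*\rho .
\]
Both are $\Gamma$-invariant functions on $\F(\C)$ that vanish only at $(0,f_0)$. Fix $0<\eta<\hbar$ smaller than the radius of $B$. Call $\psi$ {\em good} if it is a critical point of $\Lambda(u,\cdot)$ and $\|u,\psi\|\le\eta$. Let $U^+\subset\F$ be the set of maps that have a good frame, and $U\subset U^+$ the set of those that have one with $\|u,\psi\|<\eta$.

\begin{lemma}\label{chart}
The following hold if $\eta$ is small.
\begin{enumerate}
\item[(a)] The good frames of $u\in U^+$ are nondegenerate critical points and form a single $\Gamma$-orbit. So we may write $\|u\|$ and $\Lambda(u)$.
\item[(b)] $U$ is open. For any unfolding $\C'$, each good frame of a point of $\F(\C')$ over $U$ extends to nearby points as a good frame $\Psi(\cdot,y)$. Here $y$ is continuous on $\F(\C')$ and smooth on $\F_d(\C')$.
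\item[(c)] If $u_i\in U^+$ converge to $u$, then any good frames of the $u_i$ subconverge to a good frame of $u$. So $U^+$ is closed, and $\|\cdot\|$ and $\Lambda$ are continuous on it.
\end{enumerate}
\end{lemma}

\begin{proof}
In the coordinates of Lemma~\ref{move},
\[
\Lambda(b',f,y)=|b(b',y)|^2+\int_{\C'_{b'}}|f-F\Psi(\cdot,y)|^2\ \Psi(\cdot,y)^*\rho .
\]
The map $f$ is neither differentiated nor reparameterized in this formula. Integration over the fibers is continuous even at nodal fibers, because the area of a fiber within distance $s$ of a node is $O(s^2)$. So $\Lambda$ and all its $y$-derivatives are continuous for $(b',f)\in\F(\C')$, and smooth for $(b',f)\in\F_d(\C')$. By the implicit function theorem, a nondegenerate critical point continues uniquely to nearby maps, with the regularity stated in (b). Thus (b) follows from (a). Part (c) follows from Lemmas~\ref{proper} and~\ref{move} and the continuity of $\partial_y\Lambda$.

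For (a), consider first the identity frame of $u_0$. The Hessian of $\Lambda$ in a direction $\dot y$ is
\[
2|\dot b|^2+2\int_{\Sigma_0}|dF(\dot\psi)|^2\rho .
\]
Suppose this is zero. Then $\dot b=0$, so $\dot\psi$ is a holomorphic vector field on $\Sigma_0$ that vanishes at the nodes and the $k$ marked points, and $df_0(\dot\psi)=0$. It vanishes on the stable components, and also on the unstable ones because $f_0$ is holomorphic and nonconstant there. Its values at the extra points are $-\dot y$, so $\dot y=0$. The Hessian is therefore positive definite, and remains so at good frames when $\eta$ is small.

If the orbit statement failed for arbitrarily small $\eta$, there would be maps $u_i$ with critical frames $\psi_i,\psi_i'$ in different orbits and with $\|u_i,\psi_i\|$ and $\|u_i,\psi_i'\|$ tending to $0$. By Lemma~\ref{proper}, $\psi_i'\psi_i^{-1}$ subconverges to some $\gamma\in\Gamma$. Then $\psi_i$ and $\gamma^{-1}\psi_i'$ both continue the identity frame of $u_0$. By uniqueness they are eventually equal, a contradiction.
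\end{proof}

Choose $\varepsilon>0$ and a smooth function $\kappa\ge0$ on $\mathbb R$ with $\kappa(0)=1$ that vanishes on $[\varepsilon,\infty)$. Put $\chi=\kappa(\Lambda)$ on $U$ and $\chi=0$ elsewhere. We call all of this data a {\em chart}. The sets
\[
T=\{u\in U^+ :\Lambda(u)\le\varepsilon\},\qquad D=\{u\in T:\|u\|\ge\eta/2\}
\]
are closed, and $\chi=0$ off $T$. The closure of $T\setminus D$ lies in $U$, where $\chi$ is continuous. Hence
\begin{equation}\label{cutoff}
\chi(u_i)\to\chi(u)\qquad\mbox{whenever } u_i\to u \mbox{ and } u_i\notin D.
\end{equation}

\begin{defn}
An {\em atlas} for a compact set $\mathcal K\subset\F$ is a finite collection of charts, indexed by $a$, such that each $D_a$ misses $\mathcal K$ and $\sum\chi_a>0$ on $\mathcal K$.
\end{defn}

An atlas exists if each point of $\mathcal K$ is holomorphic for a tame structure. Indeed, take a chart at each point. Its function $\Lambda$ is positive on the compact set $\{u\in\mathcal K\cap U^+:\|u\|\ge\eta/2\}$, so $D$ misses $\mathcal K$ when $\varepsilon$ is small. Finitely many of the open sets $\{\chi>0\}$ then cover $\mathcal K$.

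\section{The Perturbed Moduli Space}

Let $P$ be a closed oriented ball, possibly a point, or the product of such a ball with $[0,1]$. Let $\{J_p\}_{p\in P}$ be a smooth family of tame structures. Write $M\subset\F\times P$ for the set of $(u,p)$ with $u$ a $J_p$-holomorphic map. A form that tames $J_p$ also tames the nearby structures and bounds the energy of their holomorphic maps. So $M$ is compact by (G). Fix an atlas for its image in $\F$.

For each chart choose a sequence of smooth sections of $\mathrm{Hom}_{\mathbb R}(T\C^a,TX)$ over $\C^a\times X$ whose span is dense in $C^0_{\rm loc}$, and scale it to be bounded in $C^\infty_{\rm loc}$. Taking linear combinations, we regard elements of the Banach space $V_a=\ell^1$ as smooth sections, much as in \cite{F}. Let $V=\bigoplus V_a$.

\begin{defn}
For $v\in V$, let $Z_v\subset\F\times P$ be the set of $(u,p)$ such that $f$ is smooth on the normalization and
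\begin{equation}\label{pert}
\dbar_{J_p}f=\sum_a\chi_a(u)\,\big(v_a(\psi_a,f)\circ d\psi_a\big)^{0,1}
\end{equation}
for some choice of good frames $\psi_a$, one for each $a$ with $\chi_a(u)>0$.
\end{defn}

Thus $Z_0=M$. Every solution has $\chi_a(u)>0$ for some $a$, since otherwise it would lie in $M$, where $\sum\chi_a>0$.

\begin{lemma}\label{compact}
For each open set $O\supset M$ there is $\delta>0$ with the following properties. If $|v|<\delta$, then $Z_v$ lies in $O$ and misses every $D_a\times P$. If also $v_i\to v$, then any sequence of points of $Z_{v_i}$ subconverges to a point of $Z_v$.
\end{lemma}

\begin{proof}
Let $v_i\to v$ be any convergent sequence, and let $(u_i,p_i)\in Z_{v_i}$ have frames $\psi_{a,i}$. Pass to a subsequence along which the set $I=\{a:\chi_a(u_i)>0\}$ is constant, $p_i\to p$, $\chi_a(u_i)\to c_a$, and the base points of all the frames converge. Use one chart in $I$, with data $\C$ and $F$, to identify the domains with fibers $\C_{b_i}$, where $b_i\to b$.

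We have $|F_a\psi_{a,i}-F|\le2\hbar$. By Lemmas~\ref{proper} and~\ref{move} we may therefore assume that $\psi_{a,i}=\Psi_a(\cdot,y_{a,i})$ with $y_{a,i}\to0$. Then (\ref{pert}) takes the form
\[
\dbar_{J_{p_i}}f_i=\nu_i(z,f_i(z))\big|_{T\C_{b_i}},
\]
where the $\nu_i:T\C\to TX$ are antilinear and converge smoothly near $\C_b\times X$. This says that the graph of $f_i$ is holomorphic for the almost complex structure
\[
(\zeta,\xi)\mapsto(\sqrt{-1}\,\zeta,\ J_{p_i}\xi-2J_{p_i}\nu_i\zeta)
\]
on $\C\times X$. The fibers have bounded area, so $\|\dbar f_i\|_{L^2}$ is bounded. A form taming $J_p$ then bounds the energy of the graphs.

Apply (G) to the graphs, keeping the extra points of $\C$ marked. A subsequence converges to a map $(\pi,\hat f):\hat\Sigma\to\C\times X$, and $\pi$ is a contraction onto $\C_b$ by (F3) and (F1). On a component contracted by $\pi$, the map $\hat f$ is $J_p$-holomorphic and within $\hbar$ of a constant. It is thus null-homotopic, hence constant. So $\hat f=f\pi$ and $f_i\to f$. The limit $u=(\C_b,f)$ is stable because $f$ is homotopic to $F|_{\C_b}$. It solves (\ref{pert}) with the good frames $\Psi_a(\cdot,0)$ and with $c_a$ in place of $\chi_a(u)$.

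If $v=0$, the limit lies in $M$. Since $O\setminus\bigcup(D_a\times P)$ is a neighborhood of $M$, this proves the first assertion by contradiction. If $|v|<\delta$, then (\ref{cutoff}) gives $c_a=\chi_a(u)$ for all $a$, so the limit lies in $Z_v$.
\end{proof}

From now on $|v|<\delta$, so $Z_v$ is compact and metrizable. To make (\ref{pert}) single-valued we record the frames. For a nonempty set $I$ of charts, put
\[
N_I=\bigcap_{a\in I}U_a\setminus\bigcup_{a\notin I}T_a,\qquad \Gamma_I=\prod_{a\in I}\Gamma_a .
\]
The open sets $N_I\times P$ cover $Z_v$: given a solution, take $I=\{a:u\in T_a\}$. Also $N_I\cap N_{I'}\subset N_{I\cup I'}$, and $\chi_a=0$ on $N_I$ for $a\notin I$.

Let $\tilde N_I$ be the space of isomorphism classes of maps in $N_I$ equipped with good frames $(\psi_a)_{a\in I}$. It is metrized by the Hausdorff distance between the images of $((\psi_a),f)$ in $\prod\C^a\times X$. By Lemma~\ref{chart}, $N_I=\tilde N_I/\Gamma_I$. Let $\tilde Z_I\subset\tilde N_I\times P$ be the solution set of (\ref{pert}). It is closed, by the proof of Lemma~\ref{compact}, so the projection
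\[
q_I:\tilde Z_I\to Z_v\cap(N_I\times P)
\]
is proper and onto. A framed map has no automorphisms. Hence, by Lemma~\ref{chart} again, for $I\subset I'$ forgetting frames is a covering
\begin{equation}\label{cover}
\tilde Z_{I'}\to\tilde Z_I\quad\mbox{over } N_I\cap N_{I'},\quad\mbox{of degree } |\Gamma_{I'}|/|\Gamma_I| .
\end{equation}

\medskip

Now let $P$ be a ball. Call the family {\em admissible} if $M$ has no points over $\partial P$. Assume this, take $O$ to lie over the interior of $P$, and put
\[
r=2c_1(A)+2(g-1)+2k+\dim P .
\]
Consider a point of $\tilde Z_I$ with $d$ nodes, and identify its domain with a fiber of any unfolding $\C$, with $n$ extra points. By Lemma~\ref{chart}(b), the $\psi_a$ and $\chi_a$ extend smoothly over a neighborhood in $\F_d(\C)$. The difference of the two sides of (\ref{pert}) is then a smooth section $\Phi_v$, over an open set in $\F_d(\C)\times P$, of the bundle with fiber $L^4(\tilde\Sigma,\Lambda^{0,1}\otimes f^*TX)$.

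The derivative $L$ of $\Phi_v$ with respect to $f$ is a real Cauchy-Riemann operator plus an operator of finite rank, which comes from varying the frames and cutoffs. By Riemann-Roch, $\Phi_v$ is Fredholm of index
\[
\big(2c_1(A)+4(1-g)\big)+2(3g-3+k+n-d)+\dim P=r-2d+2n .
\]
Call the point {\em regular} if $d\Phi_v$ is onto there, and call $v$ regular if all points of all $\tilde Z_I$ are regular. This does not depend on the local model, because any two models are related by the following moves and their inverses.
\begin{enumerate}
\item[(i)] Change the identification of the fibers with $\tilde\Sigma$. Since $f$ is smooth, this composes $d\Phi_v$ with an automorphism $(\dot b,\xi,\dot p)\mapsto(\dot b,\xi+df(Y_{\dot b}),\dot p)$, where $Y_{\dot b}$ is a vector field on $\tilde\Sigma$ that is linear in $\dot b$. It leaves $L$ unchanged.
\item[(ii)] Add an extra point. This multiplies $B_d$ by a complex disk on which $\Phi_v$ does not depend.
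\end{enumerate}

\begin{lemma}\label{trans}
The regular $v$ are dense in the ball $|v|<\delta$. For regular $v$, the points of $\tilde Z_I$ with $d$ nodes form a manifold of dimension $r-2d$. The part $\tilde Z_I^\circ$ with no nodes is canonically oriented, and the coverings (\ref{cover}) preserve orientation.
\end{lemma}

\begin{proof}
At any solution some $\chi_a(u)$ is positive, and $\psi_a$ embeds the whole smooth part of the domain. So the variations of $v_a$ fill a dense subspace of $L^4$. The image of the derivative of $\Phi$ in all variables, including $v$, is therefore dense. It contains the closed finite-codimensional image of $L$, so it is everything. Countably many local models cover the space of solutions with $v$ varying, and the Sard-Smale theorem gives the first assertion.

Let $v$ be regular. Then $\Phi_v^{-1}(0)$ is a manifold of dimension $r-2d+2n$. By elliptic regularity it is a smooth family of smooth maps, on which the $W^{1,4}$ and uniform topologies agree. Its points are the nearby points of $\tilde Z_I$ with $d$ nodes, equipped with an additional frame in $\C$. Varying that frame foliates $\Phi_v^{-1}(0)$ by complex $n$-manifolds.

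Take $\C=\C^a$ for some $a\in I$, with the additional frame near $\psi_a$. The stratum of $\tilde Z_I$ is then the locus where that frame is a critical point of $\Lambda_a$. By Lemma~\ref{chart}(a), this locus is a submanifold complementary to the leaves. So it has dimension $r-2d$, and $\Phi_v^{-1}(0)$ is locally its product with $\cx^n$.

For $d=0$, the determinant line of $\Phi_v^{-1}(0)$ is $\det L\otimes\det TB\otimes\det TP$. Orient $\det L$ by the straight-line homotopy to a complex-linear Cauchy-Riemann operator, as in \cite{MS}. Orient $\tilde Z^\circ_I$ by dividing out the complex leaves. Move (i) does not affect this orientation, and move (ii) adds the same complex line to $TB$ and to the leaves. So the orientation is independent of the model. Points related by (\ref{cover}) have the same section $\Phi_v$, which gives the last assertion.
\end{proof}

\section{Family GW-Invariants}

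Cohomology means sheaf cohomology with rational coefficients. For a compact metric space this is \v Cech cohomology, and its dual is \v Cech homology. We use two standard facts \cite{B,E}. First, if a locally compact separable metric space is a countable union of compact sets of covering dimension at most $m$, then it has dimension at most $m$, and $H^j_c$ vanishes on all its open subsets for $j>m$. Second, the cohomology of a compact subset of a Hausdorff space is the direct limit of the cohomology of its neighborhoods.

Fix an admissible family and a regular $v$. Write $Z=Z_v$, and let $Z^\circ$ be the open subset where the domain is smooth. The map $q_I$ is locally injective on each of the finitely many locally closed sets where the stabilizer in $\Gamma_I$ is constant. By Lemma~\ref{trans}, the part of $Z$ with $d$ nodes is therefore a countable union of compact sets that embed in manifolds of dimension $r-2d$. So $\dim Z\le r$ and $\dim(Z\setminus Z^\circ)\le r-2$. The long exact sequence of the pair gives
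\begin{equation}\label{thin}
H^r_c(Z^\circ)\cong H^r(Z).
\end{equation}

Let $Z_I^\circ=Z^\circ\cap(N_I\times P)$, and define a functional on $H^r_c(Z_I^\circ)$ by
\begin{equation}\label{weight}
\theta\ \mapsto\ \frac1{|\Gamma_I|}\int_{\tilde Z_I^\circ}q_I^*\theta .
\end{equation}
By (\ref{cover}), the functionals for $I$ and $I'$ agree on $H^r_c(Z_I^\circ\cap Z^\circ_{I'})$, since both equal the one for $I\cup I'$. Because $\dim Z\le r$, the functor $H^r_c$ is right exact, so
\[
\bigoplus_{I,I'}H^r_c(Z^\circ_I\cap Z^\circ_{I'})\to\bigoplus_IH^r_c(Z^\circ_I)\to H^r_c(Z^\circ)\to0
\]
is exact. The functionals (\ref{weight}) therefore combine, using (\ref{thin}), into a single linear map
\[
\mu_v:H^r(Z_v)\to\Q .
\]

\begin{lemma}\label{cobord}
Let $\{J_{p,t}\}_{t\in[0,1]}$ be a smooth path of admissible families. Choose an atlas for the moduli space over $P\times[0,1]$, and an open set $O\subset\F\times\mathrm{int}\,P$ containing the moduli space for every $t$. If $v_0$ and $v_1$ are small and regular for $t=0$ and $t=1$ respectively, then $\mu_{v_0}(\theta)=\mu_{v_1}(\theta)$ for all $\theta\in H^r(O)$.
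\end{lemma}

\begin{proof}
Take $\delta$ from Lemma~\ref{compact} for the parameter space $P\times[0,1]$ and the open set $O\times[0,1]$, and let $|v_0|,|v_1|<\delta$. For small $w\in V$ put
\[
v_t=(1-t)v_0+tv_1+t(1-t)w .
\]
The space $W$ of solutions of (\ref{pert}) for $(J_{p,t},v_t)$, with $t$ varying, is compact and lies over $O$. For $0<t<1$ the variations of $w$ fill a dense subspace of $L^4$, and at $t=0,1$ the linearizations are already onto. So the proof of Lemma~\ref{trans} applies for generic $w$. The spaces $\tilde W_I^\circ$ are then oriented $(r+1)$-manifolds with boundary at $t=0,1$, and $\dim(W\setminus W^\circ)\le r-1$.

Let $Y=Z^\circ_{v_0}\sqcup Z^\circ_{v_1}\subset W^\circ$. As above, (\ref{weight}) defines a functional $\mu$ on $H^{r+1}_c(W^\circ\setminus Y)$. Consider the exact sequence
\[
H^r_c(W^\circ)\longrightarrow H^r_c(Y)\stackrel{\partial^*}{\longrightarrow}H_c^{r+1}(W^\circ\setminus Y).
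\]
We have $\mu\circ\partial^*=\mu_{v_1}-\mu_{v_0}$, up to a universal sign. For classes supported over one $N_I$ this is Stokes' theorem on $\tilde W^\circ_I$, and such classes span $H^r_c(Y)$. Since $H^r(W\setminus W^\circ)=0$, the restriction of $\theta$ to $W$ comes from $H^r_c(W^\circ)$. The image of that class in $H^r_c(Y)$ is killed by $\partial^*$, which proves the lemma.
\end{proof}

\begin{defn}\label{vfc}
Let $M$ be the moduli space of an admissible family. Given $\theta\in H^r(M)$, extend it to a neighborhood $O$ of $M$ and set
\[
\langle\theta,[M]^{\vir}\rangle=\mu_v(\theta)
\]
for any sufficiently small regular $v$.
\end{defn}

By Lemma~\ref{cobord} for the constant path, the result does not depend on $v$. It does not depend on the extension, because two extensions agree on a smaller neighborhood, which contains $Z_v$ for small $v$.

It is also independent of the atlas. Given two atlases, their disjoint union is a third. If $v$ is small and regular for the first, then $(v,0)$ is regular for the union and has the same solutions. For sets $I$ and $I'$ of charts from the first and second atlas, $\tilde Z_{I\sqcup I'}$ covers an open subset of $\tilde Z_I$ with degree $|\Gamma_{I'}|$. Hence $\mu_{(v,0)}=\mu_v$, and the same holds for the second atlas. This argument also covers a change of $\hbar$ or of the embedding of $X$. Charts built from different embeddings can be used together once their radii $\eta$ are small, since different charts interact only through the bound $|F_a\psi_a-F_{a'}\psi_{a'}|\le2\hbar$.

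\begin{proof}[Proof of Theorem~\ref{main}]
(a) Orient $\cH$ by identifying it with the complex vector space $H^{0,2}(X)$. Let $P\subset\cH$ be a ball about $0$ of radius greater than $C(J)$. By Lemma~\ref{linear}, $\{J_\alpha\}_{\alpha\in P}$ is an admissible family, and its compact moduli space $M$ is $\CM^{J,\cH}_{g,k}(X,A)$. Definition~\ref{vfc} gives a class of the stated degree. It uses only a neighborhood of $M$, so it does not depend on the radius.

(b) The space $\cH_t$ consists of the self-dual harmonic forms orthogonal to $\omega_t$. It therefore has constant dimension and varies continuously in $C^\infty$. Identify the $\cH_t$ with $\mathbb R^{2p_g}$ by a continuous path of oriented orthonormal bases, and take a ball $P$ of radius greater than $\sup C(J_t)$. This gives a continuous path of admissible families over $P$.

Admissibility is an open condition, by the openness of taming, the compactness of $P$, and (G). Two nearby families $\{J_p\}$ and $\{J'_p\}$ are joined by a short smooth path: conjugate $J_p$ by $1-s+\frac s2(1-J'_pJ_p)$ for $0\le s\le1$. The class $st^*\beta\cup ev^*\sigma$ is defined on all of $\F$. So Lemma~\ref{cobord}, with $O=\F\times\mathrm{int}\,P$, shows that the invariants are locally constant in $t$, hence constant.

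(c) If $A$ has type $(1,1)$, then $\alpha(A)=0$ for all $\alpha\in\cH$. By Lemma~\ref{linear}(c), every map in $M$ is $J$-holomorphic. The virtual class is a homology class of $M$ itself, so only these maps contribute to the invariants.
\end{proof}

\begin{remark}\label{compare}
If $v=0$ is regular, then (\ref{weight}) integrates over the moduli space with each map weighted by $1/|\mathrm{Aut}|$, so $[M]^{\vir}$ is the orbifold fundamental class. In general, the right side of (\ref{pert}) is a multivalued perturbation of Lee's equation with $|\Gamma_I|$ branches of equal weight, and $\mu_v$ is integration over its weighted zero set. The Euler class in the proof of \cite[Theorem 1.2]{LT} is produced by the same recipe, carried out inside finite-dimensional approximations. A formal comparison would require the gluing analysis that builds those approximations. We have not written one out, and nothing above depends on it.
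\end{remark}

\end{document}
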